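\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Asy}{Asy}
\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}

\title{Asymptotic directions on cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tangent direction to the moduli space of curves is asymptotic if the second fundamental form of the Torelli map vanishes on it. We prove that every non-hyperelliptic superelliptic curve $y^n=f(x)$ of genus at least $4$ has asymptotic directions. When $n\geq5$ and $f$ is general, of degree a large multiple of $n$, we determine all of them, with no restriction on the rank. They form an explicit smooth complete intersection of diagonal quadrics. In every genus $g\geq20$ we also construct a $(g-1)$-dimensional family of curves with asymptotic directions and Clifford index at least $(g-7)/8$. Thus no fixed lower bound on the Clifford index excludes asymptotic directions.
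\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the position of the Torelli locus in $\mathcal A_g$ relative to the geodesics of the Siegel metric. Let $C$ be a non-hyperelliptic complex curve of genus $g\geq4$, and let $I_2$ be the space of quadrics through its canonical model. At the point $[C]$ this position is described, to second order, by the second fundamental form
$$II\colon I_2\longrightarrow\Sym^2H^0(K_C^{\otimes2}).$$
Following Colombo, Frediani and Pirola \cite{CFP}, we call a nonzero $\zeta\in H^1(T_C)$ \emph{asymptotic} if $II(Q)(\zeta\odot\zeta)=0$ for all $Q\in I_2$. We write $\Asy(C)\subset\bP H^1(T_C)$ for the set of asymptotic directions.

Tangent vectors to a totally geodesic subvariety of $\mathcal A_g$ lying in the Torelli locus are asymptotic. This is the basis of the local approach to the Coleman--Oort conjecture, and of the dimension bounds in \cite{CFG}, \cite{GPT}, \cite{FP}. A proof of the conjecture for $g\geq1000$ has recently been given in a preprint of Chen \cite{Ch}. It uses degrees on complete families and does not describe $\Asy(C)$.

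Since $\Asy(C)$ is defined by $(g-2)(g-3)/2$ quadrics in $\bP^{3g-4}$, it should be empty in large genus unless $C$ is very special. It is shown in \cite{CFP} that the rank of an asymptotic direction, viewed as a map $H^0(K_C)\to H^1(\mathcal O_C)$, is at least the Clifford index of $C$. The examples found there in large genus have rank one or two, and occur on trigonal and bielliptic curves. The authors ask for new examples. Their results raise two further questions. Can a curve of large Clifford index have an asymptotic direction? And what does $\Asy(C)$ look like when all ranks are allowed?

We answer the first question, and we answer the second for general superelliptic curves of large degree. Consider a curve
$$y^n=f(x),\qquad n\geq3,\qquad f\text{ squarefree of degree }N.$$
Let $D$ be the set of the $N$ points $p=(x_p,0)$, and put
\begin{equation}\label{kd}
k=\Big\lfloor\frac{n-1}2\Big\rfloor,\qquad \delta=\gcd(n,N),\qquad
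d=\begin{cases}1+\lfloor\delta/n\rfloor&n\text{ even},\\ 1+\lfloor(N+\delta)/n\rfloor&n\text{ odd}.\end{cases}
\end{equation}
For $p\in D$ let $\xi_p\in H^1(T_C)$ be the $k$-th Schiffer variation at $p$ defined by the germ $f'(x_p)\,y^{-k}\partial_y$.

\begin{theorem}[see Theorem \ref{super}]\label{A}
Every non-hyperelliptic curve $y^n=f(x)$ of genus at least $4$ has asymptotic directions. More precisely, a nonzero class $\sum_pu_p\xi_p$ is asymptotic whenever
\begin{equation}\label{quadrics}
\sum_{p\in D}x_p^{\,j}\,u_p^2=0\qquad\text{for }0\leq j\leq N-d-2.
\end{equation}
\end{theorem}

This applies, for instance, to the Fermat curves of degree at least $5$. Our main result is a converse.

\begin{theorem}[see Theorem \ref{general}]\label{B}
Let $n\geq5$ and $N=nm$ with $m\geq25n^4$. For general $f$, the curve $y^n=f(x)$ has no asymptotic directions other than those of Theorem \ref{A}. Hence, as a set, $\Asy(C)$ is a smooth complete intersection of diagonal quadrics in a linear subspace $\bP^{N-1}\subset\bP H^1(T_C)$. Its dimension is $2$ if $n$ is even and $m+2$ if $n$ is odd.
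\end{theorem}

The form $II$ does not vary holomorphically with $C$. Accordingly, ``general'' here means outside a set which is locally contained in a proper real analytic subset.

The same construction works for covers of curves of positive genus. It then gives examples whose Clifford index grows linearly with the genus.

\begin{theorem}[see Theorem \ref{cliff}]\label{C}
For every $g\geq20$ there is a $(g-1)$-dimensional family in $\mathcal M_g$ of curves which have asymptotic directions and Clifford index at least $(g-7)/8$.
\end{theorem}

We also show that a cyclic trigonal curve can carry a linear space of asymptotic vectors of dimension $g+2$ (Corollary \ref{linear}). The bounds of \cite{CFG}, \cite{GPT}, \cite{FP} come from estimating such linear spaces, so no estimate of this kind valid at all curves can be sublinear in $g$.

These results do not lower the genus bound in the Coleman--Oort conjecture. They show that the conjecture cannot be reduced to curves of bounded Clifford index by excluding asymptotic directions on the other curves.

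The second fundamental form was computed on higher Schiffer variations at one point in \cite{F2}. It was studied in this way on hyperelliptic curves in \cite{FFL} and on trigonal curves in \cite{La}. Its equivariance under automorphisms was used in \cite{CFG} and \cite{F1} to prove that certain families of covers are not totally geodesic. Our computations start from the Hodge--Gaussian formula of \cite{CPT}. The idea of reducing that formula to residues, and of testing it on quadrics of small rank, comes from \cite{CFP}. There one factor in each term of the quadric must lie in the kernel of $\zeta$. The new point is that an automorphism can remove this restriction, so that $II(Q)(\zeta\odot\zeta)$ becomes a sum of residues for \emph{every} quadric $Q$.

The paper is organized as follows.

In Section 2 we express $II$ through differentials of the second kind, and describe how it depends on their normalization.

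In Section 3 we prove the residue formula.

In Section 4 we construct asymptotic directions from meromorphic vector fields and prove Theorem \ref{A}.

In Section 5 we treat cyclic triple covers and prove Theorem \ref{C}.

In Section 6 we classify the asymptotic directions on a superelliptic curve which have small rank on half of the eigenspaces of $H^0(K_C)$.

In Section 7 we show that on the general superelliptic curve every asymptotic direction is of this kind, which proves Theorem \ref{B}.

\section{Preliminaries on deformations}

Put $H=H^0(K_C)$. A \emph{polar datum} is a finite family $v=(v_p)$ of germs of meromorphic vector fields at distinct points of $C$. We set $v_p=0$ at all other points. It defines the Dolbeault class
$$[v]=\Big[\sum_p\bar\partial\rho_p\cdot v_p\Big]\in H^1(T_C),$$
where $\rho_p$ is a bump function equal to $1$ near $p$. The $j$-th Schiffer variation at $p$ is the class of $z^{-j}\partial_z$, for a coordinate $z$ centred at $p$. We normalize Serre duality so that
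$$[v](q)=\sum_p\Res_p(v_p\,q),\qquad q\in H^0(K_C^{\otimes2}).$$
To $\zeta\in H^1(T_C)$ we attach the symmetric form $\theta_\zeta(\omega,\omega')=\zeta(\omega\omega')$ on $H$, also regarded as a map $H\to H^\vee$.

\begin{remark}\label{support}
Let $E$ be an effective divisor. The sequence $0\to T_C\to T_C(E)\to T_C(E)|_E\to0$ shows that $\zeta$ annihilates $H^0(K_C^{\otimes2}(-E))$ if and only if $\zeta=[v]$ for some $v$ with poles bounded by $E$. If $\deg E<2g-2$, the polar parts of such a $v$ are determined by $\zeta$.
\end{remark}

Let $\Lambda\subset H^1(C,\bC)$ be a Lagrangian subspace complementary to $H$, and let $u=(u_p)$ be a finite family of germs of meromorphic functions. There is a unique differential of the second kind $\eta_\Lambda(u)$ whose polar parts are those of the $du_p$ and whose cohomology class lies in $\Lambda$. Set
$$B_\Lambda(u,u')=\sum_p\Res_p\big(u_p\,\eta_\Lambda(u')+u'_p\,\eta_\Lambda(u)\big).$$
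For $Q=\sum a_{ij}\,\omega_i\otimes\omega_j\in I_2$, with $a_{ij}=a_{ji}$, define
$$II_\Lambda(Q;v)=\sum_{i,j}a_{ij}\,B_\Lambda(v\omega_i,v\omega_j).$$
Here $v\omega$ is the family of germs of functions obtained by contraction.

The intersection form identifies $\Lambda$ with $H^\vee$. The other Lagrangian complements of $H$ are then the graphs $\Lambda_A$ of the elements $A\in\Sym^2H$. We write $\theta A\theta\in\Sym^2H^\vee$ for the form $(\omega,\omega')\mapsto A(\theta\omega,\theta\omega')$.

\begin{lemma}\label{IIL}
There are universal nonzero constants $c_1,c_2$ such that, for $\zeta=[v]$,
\begin{enumerate}
\item $II(Q)(\zeta\odot\zeta)=c_1\,II_{\overline H}(Q;v)$;
\item $II_{\Lambda_A}(Q;v)=II_\Lambda(Q;v)+c_2\,(\theta_\zeta A\theta_\zeta)(Q)$.
\end{enumerate}
In particular $II_\Lambda(Q;v)$ depends on $v$ only through $\zeta$.
\end{lemma}

\begin{proof}
Put $\tilde v=\sum\rho_pv_p$ and $\Theta=\sum\bar\partial\rho_p\cdot v_p$. Write $\Theta\omega_j=\gamma_j+\bar\partial h_j$, with $\gamma_j$ harmonic and $h_j$ smooth. By \cite[Theorem 2.1]{CPT} (see also \cite[Section 4]{CFP}), up to a universal nonzero constant,
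$$II(Q)(\zeta)=\sum a_{ij}\,\omega_i\,\partial h_j\in H^0(K_C^{\otimes2}).$$
Let $\varphi_j=\tilde v\omega_j-h_j$. Away from the poles of $v$ we have $\bar\partial\varphi_j=\gamma_j$. So $\partial\varphi_j$ is meromorphic, with the polar parts of the $d(v_p\omega_j)$. Since $\partial\varphi_j+\gamma_j=d\varphi_j$, its class is $-[\gamma_j]\in\overline H$. Thus $\partial\varphi_j=\eta_{\overline H}(v\omega_j)$.

Locally write $\omega_i=f_i\,dz$. We have $\sum a_{ij}f_if_j=0$, hence also $\sum a_{ij}f_if_j'=0$. It follows that $\sum a_{ij}\,\omega_i\,\partial(\tilde v\omega_j)=0$, and so
$$II(Q)(\zeta)=-\sum a_{ij}\,\omega_i\,\eta_{\overline H}(v\omega_j).$$
Pairing with $[v]$ gives (1).

For (2), note that $\eta_{\Lambda_A}(u)=\eta_\Lambda(u)+A([\eta_\Lambda(u)])$. By the reciprocity law, $[\eta_\Lambda(v\omega)]\in\Lambda\cong H^\vee$ is a universal nonzero multiple of $\theta_\zeta\omega$. Hence $(B_{\Lambda_A}-B_\Lambda)(v\omega,v\omega')$ is a universal nonzero multiple of $A(\theta_\zeta\omega,\theta_\zeta\omega')$.
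\end{proof}

\section{A residue computation}

Let $\sigma$ be an automorphism of $C$ of order $n\geq3$, and let $\varepsilon$ be a primitive $n$-th root of unity. Let $D$ be a set of fixed points at each of which $\sigma$ has multiplier $\varepsilon$. At each $p\in D$ we choose a coordinate $z$ with $\sigma^*z=\varepsilon z$. At the other points we use any coordinate.

For germs $u=\sum u_tz^t$ and $u'=\sum u'_tz^t$ at $p$, put
$$\langle u,u'\rangle_p=\sum_{t\in\mathbb Z}|t|\,u_t\,u'_{-t}.$$
For families of germs put $\langle u,u'\rangle=\sum_p\langle u_p,u'_p\rangle_p$.

\begin{remark}\label{rules}
The following rules are immediate from the definition.
\begin{enumerate}
\item If $\ord_pu+\ord_pu'>0$, then $\langle u,u'\rangle_p=0$. If $\ord_pu+\ord_pu'=0$, then $\langle u,u'\rangle_p=|\ord_pu|\cdot(uu')(p)$.
\item If $u'$ is holomorphic at $p$, then $\langle u,u'\rangle_p=\Res_p(u\,du')$.
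\item If $u'$ and $x$ are holomorphic at $p$, then $\langle xu,u'\rangle_p-\langle u,xu'\rangle_p=-\Res_p(uu'\,dx)$.
\end{enumerate}
\end{remark}

\begin{definition}
A pair $\omega,\omega'\in H$ is \emph{local} for $v$ if one of the following holds.
\begin{enumerate}
\item[(i)] One of $v\omega$, $v\omega'$ has no poles.
\item[(ii)] Both have poles only on $D$, and their maximal pole orders $a,b$ satisfy $a+b<n$.
\end{enumerate}
\end{definition}

Case (i) of the next proposition is a version of the residue formula of \cite[Section 4]{CFP}.

\begin{proposition}\label{residue}
Let $Q=\sum_i\omega_i\odot\omega_i'\in I_2$, and assume that each pair $\omega_i,\omega'_i$ is local for $v$. Then, up to a universal nonzero constant,
$$II(Q)([v]\odot[v])=\sum_i\langle v\omega_i,v\omega_i'\rangle.$$
\end{proposition}

\begin{proof}
Write $\eta=\eta_{\overline H}$, and put $u=v\omega$, $u'=v\omega'$ for a local pair. By Lemma \ref{IIL} it suffices to show that $B_{\overline H}(u,u')=-\langle u,u'\rangle$.

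If $u'$ has no poles, then $\eta(u')=0$ and
$$B_{\overline H}(u,u')=\sum_p\Res_p(u'\,du)=-\langle u,u'\rangle.$$

Now assume (ii). Let $1\leq j\leq b$, and consider the family consisting of the single germ $z^{-j}$ at a point of $D$. Since $\sigma^*$ preserves $\overline H$, uniqueness gives $\sigma^*\eta(z^{-j})=\varepsilon^{-j}\eta(z^{-j})$. At every point of $D$, the expansion of $\eta(z^{-j})$ therefore involves only terms $z^{i-1}dz$ with $i\equiv-j\pmod n$. So its regular part vanishes there to order at least $n-j-1\geq a$.

By linearity, the regular part of $\eta(u')$ does not contribute to the residues of $u\,\eta(u')$. Hence
$$\Res_p\big(u\,\eta(u')\big)=-\sum_{t>0}t\,u_t\,u'_{-t}$$
at every point $p$. We conclude by adding the same formula with $u$ and $u'$ exchanged.
\end{proof}

\section{Asymptotic directions from vector fields}

We keep the notation of Section 3 and put $k=\lfloor(n-1)/2\rfloor$. For $1\leq i\leq n$ let $H_i\subset H$ be the subspace on which $\sigma^*$ acts by $\varepsilon^i$. At $p\in D$, a form $\omega\in H_i$ has an expansion
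\begin{equation}\label{lead}
\omega=\big(\alpha_p(\omega)\,z^{i-1}+O(z^{n+i-1})\big)\,dz.
\end{equation}

Suppose that $v$ is supported on $D$, with $v_p=\sum_{a=1}^kc_{p,a}z^{-a}\partial_z$. Since $2k<n$, \emph{every} pair of forms is local for $v$. The error term in \eqref{lead} contributes to $v\omega$ only in degrees at least $n-k>k$, so it does not affect the pairing. For $\omega\in H_i$ and $\omega'\in H_j$ we obtain
\begin{equation}\label{tent}
\langle v\omega,v\omega'\rangle=\sum_{p\in D}\alpha_p(\omega)\,\alpha_p(\omega')\sum_{a+b=i+j-2}|i-1-a|\;c_{p,a}\,c_{p,b}.
\end{equation}

\begin{theorem}\label{field}
Let $w$ be a meromorphic vector field on $C$. Assume that it has poles of order at most $2k+1$ on $D$, at most simple poles at the other fixed points of $\sigma$, and no further poles. For each $p\in D$ choose $c_p\in\bC$ such that
$$w=\big(c_p^2\,z^{-2k-1}+\cdots\big)\partial_z\quad\text{at }p,$$
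and put $v_p=c_pz^{-k}\partial_z$. Then $II(Q)([v]\odot[v])=0$ for every $Q\in I_2$.
\end{theorem}

\begin{proof}
By Proposition \ref{residue} it is enough to show that $\langle v\omega,v\omega'\rangle=0$ for all $\omega\in H_i$ and $\omega'\in H_j$. By \eqref{tent} this holds unless $i+j=2k+2$ and $i\neq j$. In that case
$$\langle v\omega,v\omega'\rangle=|i-k-1|\sum_{p\in D}c_p^2\,\alpha_p(\omega)\,\alpha_p(\omega')=|i-k-1|\sum_{p\in D}\Res_p(w\,\omega\omega').$$
Two eigenforms with different eigenvalues cannot both be nonzero at a fixed point of $\sigma$. So the meromorphic $1$-form $w\,\omega\omega'$ has no poles outside $D$, and the sum vanishes by the residue theorem.
\end{proof}

Now let $C$ be the curve $y^n=f(x)$, with $\sigma(x,y)=(x,\varepsilon y)$, $D=\{y=0\}$ and $z=y$. We use the notation \eqref{kd} and the classes $\xi_p$ of the introduction. Let $X_f\subset\bP^{N-1}$ be the variety defined by \eqref{quadrics}.

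\begin{theorem}\label{super}
Assume that $C$ is non-hyperelliptic of genus $g\geq4$.
\begin{enumerate}
\item If $[u]\in X_f$, then $\sum u_p\xi_p$ is zero or asymptotic, and it is nonzero for some $[u]\in X_f$.
\item The variety $X_f$ is a smooth complete intersection of dimension $\min\{d,N-1\}$.
\item If $\lfloor n/2\rfloor N>n+\delta$, for instance if $N\geq7$, then the $\xi_p$ are linearly independent. In this case $X_f$ embeds in $\Asy(C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a polynomial $a(x)$ consider the vector field
$$w=n\,a(x)\,y^{n-2k-2}\,\partial_x=a(x)f'(x)\,y^{-2k-1}\,\partial_y.$$
The exponent $n-2k-2$ is $0$ for $n$ even and $-1$ for $n$ odd. At a point over $x=\infty$ the orders of $x$, $y$ and $\partial_x$ are $-n/\delta$, $-N/\delta$ and $n/\delta+1$. Hence $w$ is holomorphic outside $D$ when $\deg a\leq d$.

Theorem \ref{field} therefore applies to $c_p=u_pf'(x_p)$ whenever $u_p^2=a(x_p)/f'(x_p)$ for some $a$ of degree at most $d$. By Lagrange interpolation, $\sum_pP(x_p)/f'(x_p)=0$ if $\deg P\leq N-2$. A dimension count now shows that these $u$ are exactly the solutions of \eqref{quadrics}.

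The set $X_f$ is nonempty and stable under changes of sign of the coordinates. If all the classes $\sum u_p\xi_p$ were zero, some $\xi_p$ would thus be zero. However $N\geq3$, since $C$ is not hyperelliptic, and
$$2g-2=(n-1)N-n-\delta\geq\max\{6,\,2n-6\}>k.$$
So $\xi_p\neq0$ by Remark \ref{support}. This proves (1).

If $d\geq N-1$ there are no equations. Otherwise a nonzero solution of \eqref{quadrics} has at least $N-d$ nonzero coordinates, by the Vandermonde determinant. The Jacobian matrix $(2x_p^{\,j}u_p)$ then has rank $N-d-1$, which gives (2).

Finally, the inequality in (3) is equivalent to $kN<2g-2$, so Remark \ref{support} applies.
\end{proof}

\begin{remark}
For the plane sextic $y^6=f(x)$ with $\deg f=6$, the surface $X_f\subset\bP^5$ is given by
$$\sum u_p^2=\sum x_pu_p^2=\sum x_p^2u_p^2=0.$$
This is Klein's smooth model of the Kummer surface of the genus two curve $t^2=f(x)$. These sextics therefore have a K3 surface of asymptotic directions, although by \cite{CFP} none of them has rank at most two.
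\end{remark}

\section{Cyclic triple covers}

For $n=3$ we have $k=1$, so we are dealing with ordinary Schiffer variations.

\begin{corollary}\label{linear}
Let $C$ be the curve $y^3=f(x)$, with $f$ squarefree of degree $3m\geq9$. The Schiffer variations at the ramification points span a space of dimension $g+2$, and all its nonzero elements are asymptotic.
\end{corollary}

\begin{proof}
By \eqref{tent}, the pairing $\langle v\omega,v\omega'\rangle$ can be nonzero only if one of the two forms lies in $H_3$. But $H_3=H^0(K_{\bP^1})=0$. There are $3m=g+2<2g-2$ ramification points, so their Schiffer variations are independent.
\end{proof}

\begin{theorem}\label{cliff}
Let $h\geq2$ and $g\geq12h-4$. There is an irreducible $(g-1)$-dimensional family in $\mathcal M_g$ of cyclic triple covers of curves of genus $h$ with the following properties.
\begin{enumerate}
\item Every member $C$ is non-hyperelliptic, and $\Asy(C)$ is nonempty of dimension at least $(g+4)/3-4h$.
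\item The general member has $\Cliff(C)\geq3h/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $N_2\in\{0,1,2\}$ with $2N_2\equiv g+2\pmod 3$, and put $N_1=g+2-3h-N_2$. Then $N_1\equiv N_2\pmod3$. So every curve $\Gamma$ of genus $h$ has cyclic triple covers $\pi\colon C\to\Gamma$ in which $\sigma$ has multiplier $\varepsilon$ on a set $D$ of $N_1$ points, multiplier $\varepsilon^2$ on a set $D'$ of $N_2$ points, and no other fixed point. These covers have genus $g$ and depend on $3h-3+N_1+N_2=g-1$ moduli. We take one irreducible component of the family.

A pencil on $C$ either factors through $\pi$ or, by the Castelnuovo--Severi inequality, has degree at least
$$\frac{g-3h}2+1\geq\frac{9h-2}2\geq\frac{3h}2+3.$$
Thus $C$ is not hyperelliptic. For general $\Gamma$ we have $3\gon(\Gamma)\geq3h/2+3$, hence $\gon(C)\geq3h/2+3$. Since $\Cliff(C)\geq\gon(C)-3$ by \cite{CM}, we get (2).

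Consider the sections $w$ of $T_C(3D+D')$ with $\sigma^*w=\varepsilon^{-1}w$. The local generators $z^{-3}\partial_z$ on $D$ and $z^{-1}\partial_z$ on $D'$ have this eigenvalue. So these $w$ are the sections of a line bundle $M$ on $\Gamma$ with $\pi^*M=T_C(3D+D')$. Its degree is $2-2h+(N_1-N_2)/3$, and Riemann--Roch gives
$$h^0(M)\geq3-3h+\frac{N_1-N_2}3\geq\frac{g+7}3-4h\geq1.$$

If the coefficient of $z^{-3}\partial_z$ in $w$ vanishes at every point of $D$, then $w\in H^0(T_C(D'))=0$. Hence the vectors $(c_p)$ given by Theorem \ref{field} form a cone of dimension at least $h^0(M)$. Since $N_1<2g-2$, the Schiffer variations at the points of $D$ are independent, and (1) follows.
\end{proof}

Taking $h=\lfloor(g+4)/12\rfloor\geq(g-7)/12$ we obtain Theorem \ref{C}.

\section{Deformations of small rank on half of the eigenspaces}

From now on $C$ is the curve $y^n=f(x)$, with $n\geq5$, $N=nm$ and $m\geq3$. Thus $2\leq k\leq n-3$. Let $\pi\colon C\to\bP^1$ be the map given by $x$. We have $H_n=0$ and
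$$H_i=\Big\{P(x)\,y^i\,\frac{dx}f\ :\ \deg P\leq(n-i)m-2\Big\},\qquad1\leq i\leq n-1.$$
Both $x$ and $y$ are ratios of holomorphic forms, so $C$ is not hyperelliptic. For $2\leq s\leq2n-2$ put
$$V_s=\Big\{P(x)\,y^s\,\frac{dx^2}{f^2}\ :\ \deg P\leq(2n-s)m-4\Big\}.$$
Then $H_i\cdot H_j=V_{i+j}$, and $V_{s+n}\subset V_s$ whenever both are defined. Moreover
\begin{equation}\label{dec}
H^0\big(K_C^{\otimes2}(-kD)\big)=\bigoplus_{s=k+2}^{k+n+1}V_s.
\end{equation}

For $\zeta\in H^1(T_C)$ set $r_i(\zeta)=\dim\theta_\zeta(H_i)$. We shall prove the following result, in which $f$ is arbitrary.

\begin{theorem}\label{half}
Let $r\geq0$ be an integer with $2nr+3\leq m$. Let $\zeta$ be asymptotic, and assume that
\begin{equation}\label{small}
\min\{r_i(\zeta),\,r_{n-i}(\zeta)\}\leq r\qquad\text{for }1\leq i\leq n-1.
\end{equation}
Then $\zeta=\sum u_p\xi_p$ with $[u]\in X_f$.
\end{theorem}

We first use \eqref{small} to bound the support of $\zeta$.

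\begin{lemma}\label{supp}
Under the assumptions of Theorem \ref{half}, there is an effective divisor $G$ on $\bP^1$ of degree at most $nr$ such that $\zeta=[v]$, with the poles of $v$ bounded by $kD+\pi^*G$.
\end{lemma}

\begin{proof}
We identify $V_s$ with the space of binary forms of degree $(2n-s)m-4$. Call $s$ \emph{good} if there is a nonzero binary form $G_s$ of degree at most $r$ such that $\zeta$ annihilates all its multiples in $V_s$. If $s$ is good and $s+n\leq2n-2$, then $s+n$ is good.

We recall Sylvester's theorem \cite[Section 1.3]{IK}. Let $\phi$ be a nonzero functional on binary forms of degree $e+e'$. Then the pairing $(P,P')\mapsto\phi(PP')$ in degrees $(e,e')$ has rank $\min\{e+1,e'+1,a\}$, where $a$ is the least degree of a nonzero form whose multiples are annihilated by $\phi$.

Let $I=\{i:r_i(\zeta)\leq r\}$. Each of $H_1,\dots,H_{n-1}$ has dimension at least $m-1>r$. Applying Sylvester's theorem to $\theta_\zeta$ on $H_i\times H_j$, we see that for $i\in I$ all the integers $i+1,\dots,i+n-1$ are good. We claim that $k+2,\dots,k+n+1$ are all good.

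Suppose $n=2k+2$. Then $k+1\in I$, which accounts for all these values except $k+n+1$. Also $k\in I$ or $k+2\in I$. So $k+1$ or $k+n+1$ is good, and in both cases $k+n+1$ is good.

Suppose $n=2k+1$. Then $k\in I$ or $k+1\in I$, so $k+2,\dots,k+n-1$ are good. Also $k-1\in I$ or $k+2\in I$. In the first case $k$ and $k+1$ are good, and in the second $k+n$ and $k+n+1$ are good. Either way the claim follows.

Let $G$ be the divisor of $\prod_{s=k+2}^{k+n+1}G_s$. By \eqref{dec}, $\zeta$ annihilates every eigenspace of $H^0(K_C^{\otimes2}(-kD-\pi^*G))$. We conclude by Remark \ref{support}.
\end{proof}

Next we use the asymptotic condition to remove $G$.

\begin{proposition}\label{remove}
The poles of the datum $v$ of Lemma \ref{supp} are bounded by $kD$.
\end{proposition}

\begin{proof}
Suppose that $v$ has a pole of order $\ell$ at a point $p$, where either $p\notin D$ and $\ell\geq1$, or $p\in D$ and $\ell>k$. In the first case choose $p$ so that $\ell$ is maximal in its fibre.

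Since $n$ divides $N$, we may change coordinate on $\bP^1$ so that $x(p)=0$ and $\infty$ is neither a branch point nor a point of $G$. Write the equation of $G$ as $x^eG_1(x)$ with $G_1(0)\neq0$. Then $\ell\leq e$ if $p\notin D$, and $\ell\leq k+ne$ if $p\in D$. Put
$$\tau=G_1(x)^2\,\frac{dx}f.$$

All the forms used below are products of $\tau$ with polynomials in $x$ and $y$ divisible by $y$. Their contractions with $v$ are holomorphic over the roots of $G_1$, so those points contribute nothing. At the remaining points $q\in D\setminus\{p\}$ the pole of $v$ has order at most $k$. In each case the inequality $2\deg G+1\leq m-2$ ensures that the forms are holomorphic over $\infty$.

We shall find a quadric $Q\in I_2$ to which Proposition \ref{residue} applies and gives a nonzero value. This contradicts the assumption that $\zeta$ is asymptotic.

\smallskip
\emph{Case 1: $p\notin D$.} Let $y_1,\dots,y_{n-1}$ be the values of $y$ at the other points of the fibre of $p$. Set
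$$\omega=x^{\ell-1}\,y\prod_{j=2}^{n-1}(y-y_j)\,\tau,\qquad\omega'=x^\ell\,y^{k+1}(y-y_1)\,\tau,$$
$$Q=(x\omega)\odot\omega'-\omega\odot(x\omega').$$
The family $v\omega'$ has no poles, so both pairs are local. By Remark \ref{rules}(3) the value of the formula is $-\sum_q\Res_q(v\omega\cdot v\omega'\,dx)$.

The form $v\omega\cdot v\omega'\,dx$ is holomorphic on $D$, because $dx$ vanishes there to order $n-1\geq k$. It is holomorphic at the other points of the fibre of $p$, because $\omega\omega'$ vanishes there to order at least $2\ell$. At $p$ it has a simple pole. So the value is nonzero.

\smallskip
In the remaining cases $p\in D$. We take $Q=\omega_1\odot\omega_2-\omega_3\odot\omega_4$, where $\omega_1\omega_2=\omega_3\omega_4$ vanishes to order exactly $2\ell$ at $p$. By Remark \ref{rules}(1), the contribution of $p$ is a nonzero multiple of
\begin{equation}\label{contr}
|\ord_p\omega_2-\ell|-|\ord_p\omega_4-\ell|.
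\end{equation}

\smallskip
\emph{Case 2: $k<\ell\leq n-3$.} Take
$$\omega_1=\omega_2=y^{\ell+1}\tau,\qquad\omega_3=y^\ell\tau,\qquad\omega_4=y^{\ell+2}\tau.$$
The only pole of any $v\omega_i$ is the simple pole of $v\omega_3$ at $p$. Both pairs are local, only $p$ contributes, and \eqref{contr} equals $-1$.

\smallskip
\emph{Case 3: $\ell=n-2$.} Write $f=xf_1f_2$ with $\deg f_1=2m$, and take
$$\omega_1=\omega_2=y^{n-1}\tau,\qquad\omega_3=f_1\,y^{n-3}\tau,\qquad\omega_4=xf_2\,y\,\tau.$$
The family $v\omega_1$ has no poles. The poles of $v\omega_3$ and $v\omega_4$ lie on $D$, with orders at most $2$ and $k$ respectively. Since $k+2<n$, both pairs are local. On $D\setminus\{p\}$ the product $\omega_1\omega_2$ vanishes to order at least $2n-4>2k$, so these points contribute nothing by Remark \ref{rules}(1). Finally \eqref{contr} equals $-2$.

\smallskip
\emph{Case 4: $\ell\geq n-1$.} Write $\bar a\in\{0,\dots,n-1\}$ for the residue of an integer $a$ modulo $n$. We first choose integers $a,b\geq0$ with
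\begin{equation}\label{ab}
a+b=2\ell-n,\qquad b\geq\ell-k,\qquad k\leq\bar b\leq n-2,\qquad\bar a\neq n-1.
\end{equation}
If $\ell\leq n+k-2$, take $b=n-2$, so that $0\leq a\leq2k-2$. If $\ell=n+k-1$, take $b=n+k$ and $a=k-2$.

If $\ell\geq n+k$, every $b\in[\ell-k,\ell+k]$ gives $a\geq0$. These $b$ represent all residues when $n$ is odd, and all but one when $n$ is even. The third condition of \eqref{ab} allows $\lfloor n/2\rfloor$ residues, which is at least $2$ for $n$ odd and at least $3$ for $n$ even. The last condition excludes only one residue. So a choice exists.

Now set
$$\omega=x^{\lfloor a/n\rfloor}y^{\bar a+1}\tau,\qquad\omega'=x^{\lfloor b/n\rfloor}y^{\bar b+1}\tau,\qquad Q=(x\omega)\odot\omega'-\omega\odot(x\omega').$$
The exponents of $x$ in $x\omega$ and $x\omega'$ are at most $\lfloor2\ell/n\rfloor\leq2e$, so all four forms are holomorphic. The orders of $\omega$ and $\omega'$ at $p$ are $a$ and $b$.

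Since $\bar b\geq k$, the family $v\omega'$ has no poles outside $p$. Since $b+n\geq\ell$, the family $v(x\omega')$ has no poles at all, and the second pair is local. If $b\geq\ell$, the first pair is local because $v\omega'$ has no poles. If $b<\ell$, then $v(x\omega)$ is holomorphic at $p$. Both $v(x\omega)$ and $v\omega'$ then have poles only on $D$, of order at most $k$, so the first pair is again local.

A point $q\in D\setminus\{p\}$ contributes $-\Res_q(v\omega\cdot v\omega'\,dx)$, which is zero as in Case 1. Finally \eqref{contr} equals $|b-\ell|-|b+n-\ell|$. This is nonzero because $b-\ell\geq-k>-n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
We return to the original coordinates. By Proposition \ref{remove} we may assume that $v$ is supported on $D$, with $v_p=\sum_{a=1}^kc_{p,a}\,y^{-a}\partial_y$.

Fix $1\leq j\leq k$ and $q=P(x)\,y^{2j+2}\,dx^2/f^2\in V_{2j+2}$. Since $j+2\leq n-1$, we can write $q$ both as an element of $H_j\cdot H_{j+2}$ and as an element of $H_{j+1}\cdot H_{j+1}$. The difference of the two expressions is a quadric $Q\in I_2$. Symmetrizing in $a$ and $b$, we find
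$$\sum_{a+b=2j}\big(|j-1-a|-|j-a|\big)\,c_{p,a}\,c_{p,b}=c_{p,j}^2.$$
The coefficient of $y^{2j}dy^2$ in $q$ at $p$ is $n^2P(x_p)/f'(x_p)^2$. So Proposition \ref{residue} and \eqref{tent} give
$$\sum_{p\in D}\frac{c_{p,j}^2}{f'(x_p)^2}\,P(x_p)=0\qquad\text{whenever }\deg P\leq(2n-2j-2)m-4.$$

If $j<k$, the bound on $\deg P$ is at least $(n+1)m-4\geq N-1$. Hence $c_{p,j}=0$ for all $p$. If $j=k$, the bound equals $N-d-2$. Hence the numbers $u_p=c_{p,k}/f'(x_p)$ satisfy \eqref{quadrics}.
\end{proof}

\section{The general superelliptic curve}

Let $\mathcal S$ be the space of monic squarefree polynomials of degree $N=nm$. We write $C_f$ for the curve $y^n=f(x)$. Fix a small ball $U\subset\mathcal S$ with centre $f_0$. We identify the groups $H^1(C_f,\bC)$, for $f\in U$, with a single symplectic space
$$\mathbb V=\bigoplus_{i=1}^{n-1}\mathbb V_i,$$
where $\mathbb V_i$ is the $\varepsilon^i$-eigenspace of $\sigma^*$ and has dimension $N-2$. Let $H(f)\subset\mathbb V$ be the space of holomorphic forms. Shrinking $U$, we may assume that $H(f)\cap\overline{H(\tilde f)}=0$ for all $f,\tilde f\in U$.

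Let $\mathcal G$ be the variety of $\sigma$-invariant Lagrangian subspaces of $\mathbb V$ whose eigenspaces have the same dimensions as those of $\overline{H(f_0)}$. It is the product of Grassmannians of the $\mathbb V_i$ with $i<n/2$, and, if $n$ is even, of the Lagrangian Grassmannian of $\mathbb V_{n/2}$.

\begin{lemma}\label{dense}
The subspaces $\overline{H(f)}$, for $f\in U$, are Zariski dense in $\mathcal G$.
\end{lemma}

\begin{proof}
By analytic continuation their Zariski closure is invariant under the monodromy of the braid group $\pi_1(\mathcal S)$. It therefore suffices to show that the algebraic monodromy group contains the product of the groups $SL(\mathbb V_i)$ with $i<n/2$ and, for $n$ even, of $Sp(\mathbb V_{n/2})$. Indeed this product acts transitively on $\mathcal G$.

The projection to each factor contains the stated group. For $i=n/2$ this is A'Campo's theorem \cite{AC}. For $i<n/2$, since $N>2n$, the monodromy on $\mathbb V_i$ is an arithmetic subgroup of a noncompact unitary group by Venkataramana's theorem \cite{Ve}, and Borel density applies.

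A half twist acts on $\mathbb V_i$ as a pseudoreflection with determinant $-\varepsilon^{\pm i}$ (see \cite{Mc}). Since $\dim\mathbb V_i\geq3$, it follows that for $i<j\leq n/2$ the representation $\mathbb V_i$ is not a twist of $\mathbb V_j$ or of $\mathbb V_j^\vee$ by a character. The Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka} now gives the full product.
\end{proof}

For $\zeta\in H^1(T_C)$ let $c(\zeta)$ be the rank of the linear map
$$(\Sym^2H)^\sigma\longrightarrow I_2^\vee,\qquad A\longmapsto(\theta_\zeta A\theta_\zeta)|_{I_2}.$$
By Lemma \ref{IIL}, this is the number of conditions that the equations $II_\Lambda(Q;\zeta)=0$ impose on an invariant complement $\Lambda$, when they have a solution.

\begin{proposition}\label{generic}
For $f$ outside a proper real analytic subset of $U$, every asymptotic $\zeta\in H^1(T_{C_f})$ satisfies $c(\zeta)\leq3g-4$.
\end{proposition}

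\begin{proof}
Put $\Lambda=\overline{H(f_0)}$. For each $f\in U$, the map $A\mapsto\Lambda_A$ identifies $(\Sym^2H(f))^\sigma$ with a dense Zariski open subset of $\mathcal G$. Let $M=\dim\mathcal G$.

Choose holomorphic frames over $U$ for the bundles $H_i(f)$ and $I_2$. Choose also a frame for $H^1(T_{C_f})$ given by holomorphically varying polar data. The differentials $\eta_\Lambda(v\omega)$ vary holomorphically with $f$, because $\Lambda$ is fixed. By Lemma \ref{IIL}(2), the equations
\begin{equation}\label{inc}
II_{\Lambda_A}(Q;\zeta)=0\qquad\text{for all }Q\in I_2
\end{equation}
are therefore quadratic in $\zeta$ and affine linear in $A$, with coefficients in $\mathcal O(U)$. Let $R\subset\mathcal O(U)$ be the finitely generated $\bC$-algebra generated by these coefficients. It is a domain.

The equations \eqref{inc}, together with the open condition $c(\zeta)\geq3g-3$, define a locally closed subscheme
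$$Y\subset\bP^{3g-4}_R\times_R\mathbb A^M_R.$$
Over the fraction field of $R$, each fibre of $Y\to\bP^{3g-4}$ is empty or is an affine space of dimension at most $M-(3g-3)$. So the generic fibre of $Y$ has dimension at most $M-1$, and it does not dominate $\mathbb A^M$. Clearing denominators, we obtain a nonzero polynomial $\Phi(f,A)\in R[A]$ which vanishes on $Y$.

Define $A(f,\tilde f)\in(\Sym^2H(f))^\sigma$ by the condition $\Lambda_{A(f,\tilde f)}=\overline{H(\tilde f)}$, and put
$$\Psi(f,\tilde f)=\Phi\big(f,A(f,\tilde f)\big).$$
This function is holomorphic in $f$ and antiholomorphic in $\tilde f$. By Lemma \ref{dense} it is not identically zero. Such a function is determined by its restriction to the diagonal. So the real analytic function $\Psi(f,f)$ is not identically zero either.

Suppose now that $\zeta$ is asymptotic on $C_f$ and that $c(\zeta)\geq3g-3$. By Lemma \ref{IIL}(1), the pair $([\zeta],A(f,f))$ is a point of $Y$ over $f$. Hence $\Psi(f,f)=0$.
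\end{proof}

\begin{theorem}\label{general}
Let $n\geq5$ and $N=nm$ with $m\geq25n^4$. Outside a subset of $\mathcal S$ which is locally contained in a proper real analytic subset, we have
$$\Asy(C_f)=\Big\{\Big[\sum_{p\in D}u_p\xi_p\Big]\ :\ [u]\in X_f\Big\}.$$
The right-hand side is a smooth complete intersection of diagonal quadrics in $\bP^{N-1}$, of dimension $2$ for $n$ even and $m+2$ for $n$ odd.
\end{theorem}

\begin{proof}
Theorem \ref{super} gives one inclusion and the description of the right-hand side. For the other inclusion take $f$ as in Proposition \ref{generic}, and let $\zeta$ be asymptotic.

The annihilator of $I_2$ in $\Sym^2H^\vee$ has dimension $3g-3$. So the forms $\theta_\zeta A\theta_\zeta$, with $A$ invariant, span a space of dimension at most $(3g-4)+(3g-3)=6g-7$. For each $i$ this space contains the symmetric product $\theta_\zeta(H_i)\cdot\theta_\zeta(H_{n-i})$.

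Put $r=\max_i\min\{r_i(\zeta),r_{n-i}(\zeta)\}$. The symmetric product of two subspaces of dimension $r$ has dimension at least $r(r+1)/2$. Since $g=(n-1)(N-2)/2<n^2m/2$, we get
$$r^2<12g<6n^2m.$$
Using $n^2\leq\sqrt m/5$, we find
$$2nr+3<\frac{2\sqrt6}5\,m+3<m.$$
Theorem \ref{half} therefore applies, and $\zeta=\sum u_p\xi_p$ with $[u]\in X_f$.
\end{proof}

\end{document}
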